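\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\title[Canonical factorizations without duality]{Convex and concave operators:
Canonical factorizations without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42 (primary); 46E30, 47A68, 47B60 (secondary)}
\keywords{Upper $p$-estimate; factorization theory; weak-$L_p$.}

\begin{document}

\begin{abstract}
Garc\'ia-S\'anchez, Leung, Taylor and Tradacete proved that every
$(p,\infty)$-convex operator has a minimal factorization through a Banach lattice
with an upper $p$-estimate, and that every $(p,1)$-concave operator has a maximal
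factorization through one with a lower $p$-estimate. We give a short proof of this
theorem, in its general $(\tau,\sigma)$ form and with the same constants. The proof
uses no dual spaces and no measure theory. As an application, we show that
$(p^*)^{1/p^*}$ is the optimal distortion for embedding Banach lattices with upper
$p$-estimates into $\ell_\infty$-sums of weak-$L_p$-spaces, which answers a question
of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator $T:E\to X$ from a Banach space to a Banach lattice is
\emph{$(p,\infty)$-convex} if there is a constant $K$ such that
\[
\Big\|\bigvee_{i=1}^n|Tx_i|\Big\|\le K\Big(\sum_{i=1}^n\|x_i\|^p\Big)^{1/p}
\]
for all $x_1,\dots,x_n\in E$. For the identity of $X$, this is equivalent to an
upper $p$-estimate. It is natural to ask whether the convexity of an operator always
comes from the convexity of a lattice through which it factors, and whether there is
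a best such lattice. The same questions arise for concavity.

\medskip

Factorizations of this kind go back to Reisner \cite{Reisner} for $p$-convex and
$p$-concave operators, and to Meyer-Nieberg \cite[Theorem 2.8.7]{MN} for
$(p,\infty)$-convex and $(p,1)$-concave ones (the notes \cite{GS} also credit Byrd).
Raynaud and Tradacete \cite{RT} found minimal and maximal factorizations in the first
setting. Garc\'ia-S\'anchez, Leung, Taylor and Tradacete did so in the second
\cite[Theorem 4.1]{GLTT2}, and more generally for convexity and concavity defined by
two symmetric sequence norms $\tau,\sigma$ \cite[Theorems 4.17 and 4.19]{GLTT2}. This
is the result that we reprove. An exposition of the case of $\ell_p$- and
$\ell_q$-norms can be found in \cite{GS}; our detailed comparison is with
\cite{GLTT2} only.

\medskip

The main difficulty is that the obvious candidate for the unit ball of the minimal
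lattice need not be convex (Remark~\ref{rem:same}). One has to take its closed convex
hull and show that the convexity inequality survives. In \cite{GLTT2} the hull is
treated as a bipolar. The polar is computed by a linearization argument involving
Kakutani's representation, the Radon--Nikodym theorem and the regularity of measures
on compact spaces, and the inequality is then checked on the dual side
\cite[4.6--4.10 and 4.15]{GLTT2}. The concave factorization is deduced by a further
duality.

\medskip

We replace all of this by one observation. When all but one of the vectors in the
convexity inequality are fixed, the admissible values of the last one form a closed
convex solid set. Hence one may pass to the hull one variable at a time
(Lemma~\ref{lem:hull}). The device is familiar from bilinear maps and projective
tensor products. The concave case is treated directly, along the lines of
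\cite{MN,RT}, and a single truncation formula supplies the triangle inequality for
every $\sigma$. The lattices themselves, and the concatenation of finite families
used to estimate their norms, come from \cite{MN,RT,GLTT2}.

\subsection{Content of the paper}
Section~\ref{sec:overview} fixes the terminology. Section~\ref{sec:fact} contains the
proof of the factorization theorem, for which the only outside tool is Krivine's
functional calculus. In Section~\ref{sec:weak}, which is not needed for that proof,
we use the same construction to recover the counterexample bound of
\cite[Example 3.4]{GLTT2} and to answer \cite[Question 3.5]{GLTT2}. The results of
\cite{GLTT2} on duality, push-outs and operator ideals are not considered here.

\section{An overview of convexity and concavity}\label{sec:overview}

All spaces are real. The letters $X,Y,Z$ stand for Banach lattices, $E$ for a Banach
space, and $B_E$ for its closed unit ball. Operators are linear and bounded, and
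$p^*$ is the exponent conjugate to $p$.

\medskip

We recall Krivine's functional calculus (\cite[Theorem 2.1.20]{MN},
\cite[Section 1.d]{LT2}). Given $u_1,\dots,u_n\in X$, there is a unique lattice
homomorphism $h\mapsto h(u_1,\dots,u_n)$ from the continuous positively homogeneous
functions on $\R^n$ into $X$ that sends the $i$-th coordinate to $u_i$. By
uniqueness, the calculus respects composition and commutes with lattice homomorphisms
between Banach lattices. In particular, identities and inequalities between such
functions remain valid in $X$.

\medskip

Let $\tau$ and $\sigma$ be lattice norms on $c_{00}$ that are invariant under
permutations and equal to $1$ on the unit vectors. They can be applied to any finite
family of scalars, and we write $\sigma(t_i)_i$ for $\sigma(t_1,\dots,t_n)$. By
functional calculus, the map $(u_i)_i\mapsto\sigma(u_i)_i$ from $X^n$ to $X_+$ is
positively homogeneous, convex and increasing in each $|u_i|$. It is also continuous,
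because $|\sigma(u_i)_i-\sigma(v_i)_i|\le\sum_i|u_i-v_i|$.

An operator $T:E\to X$ is \emph{$(\tau,\sigma)$-convex}, respectively an operator
$T:X\to E$ is \emph{$(\tau,\sigma)$-concave}, with constant $K>0$ if
\[
\|\sigma(Tx_i)_i\|\le K\,\tau(\|x_i\|)_i,\qquad\text{respectively}\qquad
\tau(\|Tu_i\|)_i\le K\,\|\sigma(u_i)_i\|,
\]
for all finite families. A Banach lattice has one of these properties when its
identity does. For the norms of $\ell_p$ and $\ell_q$ one speaks of
$(p,q)$-convexity and $(p,q)$-concavity.

The norm $\sigma$ is \emph{block convex}, respectively \emph{block concave}, with
constant $A$ if
\[
\sigma(t_{ij})_{i,j}\le A\,\sigma\big(\sigma(t_{ij})_j\big)_i,
\qquad\text{respectively}\qquad
\sigma\big(\sigma(t_{ij})_j\big)_i\le A\,\sigma(t_{ij})_{i,j},
\]
for all finite arrays of scalars. The $\ell_p$-norms, $1\le p\le\infty$, have both
properties with $A=1$.

\medskip

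As in \cite{GLTT2}, an operator $V:Y\to X$ is of \emph{Class $\cC$} if it is an
injective, interval preserving lattice homomorphism and $V(B_Y)$ is closed. An
operator is of \emph{Class $\cD$} if it is a lattice homomorphism with dense range. A
factorization $T=VU$ through a Banach lattice $Y$ is denoted $(Y,U,V)$. It is of
Class $\cC$ if $V$ is, and of Class $\cD$ if $U$ is. The next lemma is standard.

\begin{lem}\label{lem:ball}
\begin{enumerate}
\item An injective lattice homomorphism $V:Y\to X$ is of Class $\cC$ if and only if
$V(B_Y)$ is closed and solid.
\item Let $B\subseteq X$ be nonempty, closed, bounded, convex and solid. Then
$X_B=\operatorname{span}B$, normed by the Minkowski functional of $B$, is a Banach
lattice with unit ball $B$, and its inclusion into $X$ is of Class $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $|Vz|\le|Vy|$ exactly when $|z|\le|y|$. Therefore, both interval
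preservation and the solidity of $V(B_Y)$ amount to $V(Y)$ being an ideal.

(2) The space $X_B$ is an ideal of $X$ and the Minkowski functional is a lattice norm
on it, with unit ball $B$. A Cauchy sequence $(u_n)$ in $X_B$ converges in $X$ to
some $u$, as $B$ is bounded. Since $B$ is closed, $u_n-u_m\in\varepsilon B$ for all
large $m$ gives $u_n-u\in\varepsilon B$. Thus $X_B$ is complete. The last assertion
follows from (1).
\end{proof}

\section{Factorization of convex and concave operators}\label{sec:fact}

Our goal is the following theorem \cite[Theorem 4.1]{GLTT2}.

\begin{thm}\label{thm:main}
Let $E$ be a Banach space, $X$ a Banach lattice and $1\le p\le\infty$.
\begin{enumerate}
\item Every $(p,\infty)$-convex $T:E\to X$ has a Class $\cC$ factorization
$(Y_0,U_0,V_0)$ with $Y_0$ $(p,\infty)$-convex with constant $1$. For every Class
$\cC$ factorization $(Y,U,V)$ of $T$ with $Y$ $(p,\infty)$-convex, there is
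$\phi:Y_0\to Y$ of Class $\cC$ with $U=\phi U_0$ and $V_0=V\phi$.
\item Every $(p,1)$-concave $T:X\to E$ has a Class $\cD$ factorization
$(Y^0,U^0,V^0)$ with $Y^0$ $(p,1)$-concave with constant $1$. For every Class $\cD$
factorization $(Y,U,V)$ of $T$ with $Y$ $(p,1)$-concave, there is $\phi:Y\to Y^0$ of
Class $\cD$ with $U^0=\phi U$ and $V=V^0\phi$.
\end{enumerate}
\[
\begin{tikzcd}
E\ar[r,"U"]\ar[dr,"U_0"'] & Y\ar[r,"V"] & X\\
& Y_0\ar[u,dashed,"\phi"]\ar[ur,"V_0"'] &
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
X\ar[r,"U"]\ar[dr,"U^0"'] & Y\ar[r,"V"]\ar[d,dashed,"\phi"] & E\\
& Y^0\ar[ur,"V^0"'] &
\end{tikzcd}
\]
\end{thm}

We work with general $\tau$ and $\sigma$. Part (1) is Theorem~\ref{thm:min} for the
norms of $\ell_p$ and $\ell_\infty$, and part (2) is Theorem~\ref{thm:max} for the
norms of $\ell_p$ and $\ell_1$.

\subsection{Minimal convex factorization}
In this subsection, $\sigma$ is block concave with constant $A_\sigma$, $\tau$ is
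block convex with constant $A_\tau$, and $A=A_\sigma A_\tau$. For a nonempty set
$S\subseteq X$, let $[S]$ be the intersection of all closed convex solid sets
containing $S$, and put
\[
\Phi(S)=\big\{\sigma(a_1u_1,\dots,a_nu_n):\ n\in\N,\ u_i\in S,\ a_i\in\R,\
\tau(a_i)_i\le1\big\}.
\]
Taking $n=1$ shows that $S\subseteq[\Phi(S)]$. By homogeneity,
\begin{equation}\label{eq:reform}
T:E\to X\text{ is $(\tau,\sigma)$-convex with constant }K
\iff\Phi(T(B_E))\subseteq KB_X.
\end{equation}

\begin{lem}\label{lem:hull}
For every nonempty $S\subseteq X$, we have $\Phi([S])\subseteq[\Phi(S)]$.
\end{lem}

\begin{proof}
Fix $a_1,\dots,a_n$ with $\tau(a_i)_i\le1$, and consider the condition
\begin{equation}\label{eq:cond}
\sigma(a_1u_1,\dots,a_nu_n)\in[\Phi(S)].
\end{equation}
The left-hand side is positive and, as a function of $u_j$ alone, it is continuous,
convex and increasing in $|u_j|$. Hence, with the other vectors fixed, the set of all
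$u_j\in X$ satisfying \eqref{eq:cond} is closed, convex and solid. If it contains
$S$, then it contains $[S]$. Now \eqref{eq:cond} holds on $S^n$ by definition. It
therefore holds on $[S]\times S^{n-1}$, then on $[S]^2\times S^{n-2}$, and after $n$
steps on $[S]^n$.
\end{proof}

\begin{prop}\label{prop:convex}
If $B=[\Phi(S)]$ is bounded, then $X_B$ is $(\tau,\sigma)$-convex with constant $A$.
\end{prop}

\begin{proof}
Let $\tau(a_i)_i\le1$ and $u_i=\sigma(b_{ij}s_{ij})_j\in\Phi(S)$, where $s_{ij}\in S$
and $\tau(b_{ij})_j\le1$. The block conditions give
$\tau(a_ib_{ij})_{i,j}\le A_\tau$ and
\[
0\le\sigma(a_iu_i)_i\le A_\sigma\,\sigma(a_ib_{ij}s_{ij})_{i,j}\in A\,\Phi(S).
\]
Thus $\Phi(\Phi(S))\subseteq AB$. By Lemma~\ref{lem:hull} applied to $\Phi(S)$,
\[
\Phi(B)\subseteq[\Phi(\Phi(S))]\subseteq AB.
\]
The inclusion $X_B\to X$ commutes with the functional calculus, so this is
\eqref{eq:reform} for the identity of $X_B$.
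\end{proof}

\begin{thm}\label{thm:min}
Let $T:E\to X$ be $(\tau,\sigma)$-convex with constant $K$. Then $T$ has a Class
$\cC$ factorization $(Y_0,U_0,V_0)$ such that $Y_0$ is $(\tau,\sigma)$-convex with
constant $A$, $\|U_0\|\le1$ and $\|V_0\|\le K$.

Let $(Y,U,V)$ be any Class $\cC$ factorization of $T$ in which $U$ is
$(\tau,\sigma)$-convex, say with constant $M$; this is the case whenever $Y$ is
$(\tau,\sigma)$-convex. Then there is $\phi:Y_0\to Y$ of Class $\cC$ with
$U=\phi U_0$, $V_0=V\phi$ and $\|\phi\|\le M$.
\end{thm}

\begin{proof}
Put $B=[\Phi(T(B_E))]$. By \eqref{eq:reform}, $T(B_E)\subseteq B\subseteq KB_X$. Let
$Y_0=X_B$, let $U_0$ be $T$ viewed as a map into $Y_0$, and let $V_0$ be the
inclusion. The first statement follows from Lemma~\ref{lem:ball} and
Proposition~\ref{prop:convex}.

For the second, since $V$ is a lattice homomorphism,
\[
\Phi(T(B_E))=V\big(\Phi(U(B_E))\big)\subseteq M\,V(B_Y).
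\]
The last set is closed, convex and solid, so it contains $B$. Hence
$\phi=V^{-1}V_0$ is a well-defined injective lattice homomorphism with
$\|\phi\|\le M$. The set $\phi(B_{Y_0})=V^{-1}(B)$ is closed and solid, so $\phi$ is
of Class $\cC$. Finally, $V\phi U_0=T=VU$ and $V$ is injective, whence $\phi U_0=U$.
\end{proof}

\subsection{Maximal concave factorization}
Now let $\sigma$ be block convex with constant $A_\sigma$, let $\tau$ be block
concave with constant $A_\tau$, and put $A=A_\sigma A_\tau$. Given a
$(\tau,\sigma)$-concave operator $T:X\to E$ with constant $K$, define
\[
\rho(u)=\sup\big\{\tau(\|Tu_i\|)_i:\ n\in\N,\ u_1,\dots,u_n\in X,\
\sigma(u_i)_i\le|u|\big\}.
\]
Then $\|Tu\|\le\rho(u)\le K\|u\|$ for every $u\in X$.

\begin{prop}\label{prop:concave}
The function $\rho$ is a lattice seminorm, and for all $u_1,\dots,u_n\in X$,
\begin{equation}\label{eq:rho}
\tau(\rho(u_i))_i\le A\,\rho\big(\sigma(u_i)_i\big).
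\end{equation}
\end{prop}

\begin{proof}
It is clear that $\rho$ is absolutely homogeneous and increasing in $|u|$. For
$t\in\R^n$ and $s\in\R$, truncate $t$ at level $|s|$ by setting
\[
h(t,s)=\min\{1,|s|/\sigma(t)\}\,t\quad(t\ne0),\qquad h(0,s)=0.
\]
The coordinates $h_i$ of $h$ are continuous and positively homogeneous, and
\[
\sigma(h(t,s))\le|s|,\qquad\sigma(t-h(t,s))=(\sigma(t)-|s|)^+.
\]
Suppose that $\sigma(u_i)_i\le|v+w|$, and put $v_i=h_i(u_1,\dots,u_n,v)$ and
$w_i=u_i-v_i$. Then $\sigma(v_i)_i\le|v|$ and
$\sigma(w_i)_i=(\sigma(u_i)_i-|v|)^+\le|w|$, so
\[
\tau(\|Tu_i\|)_i\le\tau(\|Tv_i\|)_i+\tau(\|Tw_i\|)_i\le\rho(v)+\rho(w).
\]
This proves that $\rho(v+w)\le\rho(v)+\rho(w)$.

To obtain \eqref{eq:rho}, take for each $i$ a finite family with
$\sigma(u_{ij})_j\le|u_i|$. Then $\sigma(u_{ij})_{i,j}\le A_\sigma\,\sigma(u_i)_i$,
and hence
\[
\tau\big(\tau(\|Tu_{ij}\|)_j\big)_i\le A_\tau\,\tau(\|Tu_{ij}\|)_{i,j}
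\le A\,\rho\big(\sigma(u_i)_i\big).
\]
The $n$ families are chosen independently, so we may let each $\tau(\|Tu_{ij}\|)_j$
tend to $\rho(u_i)$.
\end{proof}

\begin{thm}\label{thm:max}
Let $T:X\to E$ be $(\tau,\sigma)$-concave with constant $K$. Then $T$ has a Class
$\cD$ factorization $(Y^0,U^0,V^0)$ such that $Y^0$ is $(\tau,\sigma)$-concave with
constant $A$, $\|U^0\|\le K$ and $\|V^0\|\le1$.

Let $(Y,U,V)$ be any Class $\cD$ factorization of $T$ in which $V$ is
$(\tau,\sigma)$-concave, say with constant $M$; this is the case whenever $Y$ is
$(\tau,\sigma)$-concave. Then there is $\phi:Y\to Y^0$ of Class $\cD$ with
$U^0=\phi U$, $V=V^0\phi$ and $\|\phi\|\le M$.
\end{thm}

\begin{proof}
Let $Y^0$ be the completion of the normed lattice $(X/\ker\rho,\rho)$, and let
$U^0:X\to Y^0$ be the canonical map, which is of Class $\cD$. As
$\|Tu\|\le\rho(u)\le K\|u\|$, we have $\|U^0\|\le K$, and $U^0u\mapsto Tu$ extends to
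a contraction $V^0:Y^0\to E$. Since $U^0$ commutes with $\sigma$, \eqref{eq:rho} is
the required concavity inequality on $U^0(X)$. It extends to $Y^0$ by continuity.

Now take $(Y,U,V)$ as in the statement. If $\sigma(u_i)_i\le|u|$, then
\[
\tau(\|Tu_i\|)_i=\tau(\|VUu_i\|)_i\le M\|\sigma(Uu_i)_i\|\le M\|Uu\|.
\]
Thus $\|U^0u\|=\rho(u)\le M\|Uu\|$, and $Uu\mapsto U^0u$ extends to an operator
$\phi:Y\to Y^0$ of norm at most $M$. Its range contains the dense set $U^0(X)$. The
identities $|\phi y|=\phi|y|$ and $V^0\phi y=Vy$ hold for $y\in U(X)$, and so for all
$y\in Y$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:same}
These are the factorizations of \cite{GLTT2}. In the notation used there,
$D^T_{\tau,\sigma}=\{\rho\le1\}$ and $C_T^{\tau,\sigma}$ is the solid hull of
$\Phi(T(B_E))$. The closed convex hull of a solid set is solid, so
$(C_T^{\tau,\sigma})^{\circ\circ}=B_{Y_0}$.

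For $p$-convexity, H\"older's inequality shows that $C_T^{p,p}$ is already convex.
This fails for $C_T^{p,\infty}$ when $p<\infty$. Define $T:\ell_1^2\to\ell_\infty^4$
by $T(s,t)=(s+t,s-t,s,t)$, and let
$u=\frac12(|Te_1|+|Te_2|)=(1,1,\frac12,\frac12)$. Suppose that
$u\le\bigvee_i|Tx_i|$ with $\sum_i\|x_i\|^p\le1$. The first coordinate forces exactly
one $x_i$ to be nonzero, and the first two force it to be $\pm e_1$ or $\pm e_2$.
This contradicts one of the last two coordinates.
\end{remark}

\section{Upper $p$-estimates and $\ell_\infty$-sums of weak-$L_p$}\label{sec:weak}

Let $1\le r<p<\infty$, and write $L^{[r]}_{p,\infty}(\mu)$ for weak-$L_p$ with the
norm
\[
\|f\|=\sup_{0<\mu(F)<\infty}\mu(F)^{\frac1p-\frac1r}
\Big(\int_F|f|^r\,d\mu\Big)^{1/r}.
\]
A \emph{$c$-lattice embedding} is a lattice homomorphism $J$ with
$c^{-1}\|y\|\le\|Jy\|\le\|y\|$ for all $y$. Put $\gamma_p=(p^*)^{1/p^*}$. By
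\cite[Proposition 3.3]{GLTT1}, which rests on Pisier's factorization theorem
\cite{Pisier}, every Banach lattice that is $(p,\infty)$-convex with constant $1$ has
a $\gamma_p$-lattice embedding into an $\ell_\infty$-sum of spaces
$L^{[1]}_{p,\infty}(\mu)$. It is shown in \cite[Example 3.4]{GLTT2} that $\gamma_p$
cannot be replaced by $1$, and \cite[Question 3.5]{GLTT2} asks whether it is optimal.
We show that it is.

\medskip

The obstruction is a covering inequality, whose dual form for $r=1$ is
\cite[Corollary 3.3]{GLTT2}. Coverings have long served to separate submeasures from
measures; see \cite{HC}, and see \cite{KM} for the connection with Pisier's theorem.
We have not checked whether the sharpness of the constant in Pisier's theorem itself
already appears in \cite{MS}, and we claim no priority for it.

\begin{lem}\label{lem:cover}
Let $Z$ be an $\ell_\infty$-sum of spaces $L^{[r]}_{p,\infty}(\mu)$, where $\mu$ and
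$r\in[1,p)$ may vary. Let $(z_\omega)_{\omega\in\Omega}$ be a finite disjoint family
in $Z$, and let $\Omega_1,\dots,\Omega_m\subseteq\Omega$ cover every point of
$\Omega$ exactly $k$ times. Then
\[
k\Big\|\sum_{\omega\in\Omega}z_\omega\Big\|^p\le
\sum_{j=1}^m\Big\|\sum_{\omega\in\Omega_j}z_\omega\Big\|^p.
\]
\end{lem}

\begin{proof}
It is enough to treat one summand $L^{[r]}_{p,\infty}(\mu)$. Let
$f=\sum_{\Omega}z_\omega$, $f_j=\sum_{\Omega_j}z_\omega$ and $D_j=\{f_j\ne0\}$. Then
$\sum_j|f_j|^r=k|f|^r$ and $\sum_j\chi_{D_j}\le k$ almost everywhere. For
$0<\mu(F)<\infty$, H\"older's inequality yields
\[
k\int_F|f|^r\,d\mu\le\sum_j\|f_j\|^r\mu(F\cap D_j)^{1-\frac rp}
\le\Big(\sum_j\|f_j\|^p\Big)^{\frac rp}\big(k\mu(F)\big)^{1-\frac rp}.
\]
Rearrange and take the supremum over $F$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $1<p<\infty$ and $1\le c<\gamma_p$. There is a finite-dimensional Banach lattice,
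$(p,\infty)$-convex with constant $1$, that has no $c$-lattice embedding into any
space $Z$ as in Lemma~\ref{lem:cover}.
\end{thm}

\begin{proof}
Fix integers $2\le k<m$. Let $\Omega$ be the set of $k$-element subsets of
$\{1,\dots,m\}$, with the uniform probability $\mathbb P$, and let
$X=L_1(\mathbb P)$. The sets $\Omega_j=\{\omega:j\in\omega\}$ cover every point
exactly $k$ times. Take $S=\{\chi_{\Omega_1},\dots,\chi_{\Omega_m}\}$ and
$B=[\Phi(S)]$, where $\tau$ and $\sigma$ are the norms of $\ell_p$ and $\ell_\infty$.
Put
\[
w_j=\mathbb P(\min\omega=j)=\binom{m-j}{k-1}\Big/\binom mk,\qquad1\le j\le m.
\]

Every element of $\Phi(S)$ has the form $\bigvee_jb_j\chi_{\Omega_j}$ with $b_j\ge0$
and $\|b\|_p\le1$. Permuting the $b_j$ does not change its norm in $X$, so we may
assume that they decrease. The element is then $\omega\mapsto b_{\min\omega}$, and
its norm is $\sum_jb_jw_j\le\|w\|_{p^*}$. Hence $B\subseteq\|w\|_{p^*}B_X$. By
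Proposition~\ref{prop:convex}, $Y=X_B$ is $(p,\infty)$-convex with constant $1$. It is
an ideal containing $S$, so $Y=\R^\Omega$ as a vector lattice. Moreover,
\[
\|\chi_{\Omega_j}\|_Y\le1,\qquad\|\chi_\Omega\|_Y\ge\|w\|_{p^*}^{-1}.
\]

Suppose that $J:Y\to Z$ is a $c$-lattice embedding. Lemma~\ref{lem:cover} with
$z_\omega=J\chi_{\{\omega\}}$ gives $k\,(c\|w\|_{p^*})^{-p}\le m$, that is,
\begin{equation}\label{eq:c}
c^{-p^*}\le\Big(\frac mk\Big)^{p^*-1}\sum_jw_j^{p^*}.
\end{equation}
We have $w_1=k/m$ and, for $j<m$ with $w_j\ne0$,
\[
\frac{w_{j+1}}{w_j}=1-\frac{k-1}{m-j}\le e^{-(k-1)/m}.
\]
Since $\sum_{i\ge0}e^{-ti}\le1+1/t$ for $t>0$, it follows that
\[
c^{-p^*}\le\frac km\Big(1+\frac{m}{p^*(k-1)}\Big)=\frac km+\frac{k}{p^*(k-1)}.
\]
For $m=k^2$, the right-hand side tends to $1/p^*=\gamma_p^{-p^*}$ as $k\to\infty$. As
$c<\gamma_p$, no such $J$ exists once $k$ is large.
\end{proof}

\begin{remark}
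For $m=3$ and $k=2$ we have $w=(\frac23,\frac13,0)$, and \eqref{eq:c} becomes
$c^{p^*}\ge\frac{3\cdot2^{p^*}}{2(1+2^{p^*})}$. This is exactly the bound of
\cite[Example 3.4]{GLTT2}.
\end{remark}

\end{document}
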